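\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Five-Loop Dark Matter Mass in Triplet-Free Alternative Left-Right Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $SU(2)_R$ triplet in the radiative seesaw of the alternative left-right model can be replaced by one doubly charged singlet, so that no neutral lepton has a tree-level mass. The one-loop Dirac and two-loop Majorana mass matrices share a null vector, and the seesaw is well defined although the Majorana matrix is singular. We solve it in closed form for the charged lepton masses and the oscillation data, with either ordering and arbitrary CP phases. The decoupled right-handed neutrino, stabilized by a $Z_2$, is massless through four loops. We calculate the leading logarithm of its five-loop mass, which is $2[6\zeta(3)-1]/(16\pi^2)^3$ times the geometric mean of the two heavy neutrino masses and a product of Yukawa couplings. A keV-scale dark matter mass thus follows without a small coupling of its own. We then obtain its freeze-in abundance and give a benchmark with a mass of about 70 keV.
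\end{abstract}
\maketitle

\section{Introduction}

Oscillation experiments have established that at least two neutrinos are massive and far lighter than the charged fermions~\cite{nufit}. The seesaw mechanism accounts for this with right-handed neutrinos~\cite{seesaw}, three of which are required by the gauge group $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$~\cite{LR}. Two suffice for the oscillation data, so the third can be keV-scale dark matter (DM)~\cite{BHL,NSZ,DDHH,NZ}. However, the gauge structure does not explain why this state is so much lighter than its partners.

Loop effects are a natural source of such hierarchies. In the left-right model without a bidoublet, charged fermions become massive by mixing with vector-like partners~\cite{DW}, and a charged singlet $h^+$ induces Dirac neutrino masses at one loop~\cite{Moh}. Nomura, Okada and Orikasa~\cite{NOO} added an $SU(2)_R$ triplet for the Majorana masses, and fitted the normal ordering without CP phases by a random scan. Their DM mass of 7.1 keV is an input, nine orders of magnitude below the other right-handed neutrino masses, and their scan uses a Casas--Ibarra angle of order $10^{-4}$. The abundance is assumed to result from entropy dilution, which has since been strongly constrained by large scale structure~\cite{NZ}. They also remarked that loops could replace the triplet, but discarded this option because the induced Majorana matrix has rank two and cannot be inverted.

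Other triplet-free models use a bidoublet~\cite{FMO,BT} or additional neutral fermions~\cite{Borah,HHS,Borboruah}. In those that contain a keV state, its mass is set by a small Yukawa coupling or by a ratio of vacuum expectation values (VEVs). A one-loop keV mass has been obtained in a $U(1)_{B-L}$ model with dedicated messengers~\cite{Berbig}. The general idea of a radiatively induced seesaw goes back to Ref.~\cite{BM}, and right-handed neutrino DM with a tree-level mass was stabilized by a lepton parity in Ref.~\cite{DMZ}.

In this paper, we show that the missing rank does not obstruct the seesaw and explains why the DM is light. We keep the gauge group and the fermions of Ref.~\cite{NOO}, replace the triplet by the doubly charged singlet of the Zee--Babu model~\cite{ZB}, and impose a $Z_2$ on two lepton fields. This removes four real scalars. The lepton masses and mixings are then fitted in closed form. The DM mass is no longer an independent parameter: it first appears at five loops and is tied to the two seesaw masses by Eq.~(\ref{eq:main}). To our knowledge, this mechanism and its loop coefficient are new. The price is a high left-right breaking scale.

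Sec.~II presents the model and derives the lepton masses, including that of the DM. Sec.~III treats the phenomenology and gives a benchmark, and Sec.~IV contains the conclusions. The fit is proved in Appendix A, and the loop integrals are evaluated in Appendix B.

\section{The Model}

We describe the lepton sector. The quarks mix with vector-like partners as in Refs.~\cite{DW,Moh}, and exact parity is not imposed.

\subsection{Particle contents and scalar sector}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Fermion & $L_{e,\mu,\tau}$ & $R_1$ & $R_{2,3}$ & $E_1$ & $E_{2,3}$ & $\bar E_{1,2,3}$\\ \hline\hline
$(SU(2)_L,SU(2)_R,U(1)_{B-L})$ & $(2,1,-1)$ & $(1,2,1)$ & $(1,2,1)$ & $(1,1,-2)$ & $(1,1,-2)$ & $(1,1,2)$\\ \hline
$Z_2$ & $+$ & $-$ & $+$ & $-$ & $+$ & $+$\\ \hline
\end{tabular}
\caption{Leptons, written as left-handed Weyl fields.}
\label{tab:1}
\end{table}

\begin{table}[t]
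\begin{tabular}{|c||c|c|c|c|}
\hline
Boson & $H_L$ & $H_R$ & $h^+$ & $k^{++}$\\ \hline\hline
$(SU(2)_L,SU(2)_R,U(1)_{B-L})$ & $(2,1,1)$ & $(1,2,-1)$ & $(1,1,2)$ & $(1,1,4)$\\ \hline
\end{tabular}
\caption{Scalars, all even under $Z_2$.}
\label{tab:2}
\end{table}

The fields are listed in Tables~\ref{tab:1} and~\ref{tab:2}. We write $L=(\nu,\ell)^T$, $R=(N,\bar\ell)^T$ and $H_R=(G,H_R^0)^T$, with the $T_{3R}=-1/2$ component first. Thus $R$ is the conjugate of the right-handed lepton doublet, and $G$ is the Goldstone boson absorbed by $W_R$. The VEVs are $\langle H^0_{L,R}\rangle=u_{L,R}$, with $u_R\gg u_L=174$ GeV.

The most general renormalizable lepton interactions and scalar potential are
\begin{align}
-\mathcal L_Y={}&(y_L)_{\alpha A}H_L^\dagger L_\alpha\bar E_A+(y_R)_{ia}H_R^\dagger R_iE_a+y_1H_R^\dagger R_1E_1+M_{E_a}E_a\bar E_a\nn\\
&+\tfrac12(f_L)_{\alpha\beta}L_\alpha\epsilon L_\beta\,h^+ +\tfrac12(f_R)_{ij}R_i\epsilon R_j\,h^-\nn\\
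&+\tfrac12\left(g_{ab}E_aE_b+g_1E_1E_1\right)k^{++}+\tfrac12g'_{AB}\bar E_A\bar E_B\,k^{--}+{\rm h.c.},\label{eq:LY}\\
\mathcal V={}&\sum_\phi m_\phi^2|\phi|^2+\sum_{\phi\le\phi'}\lambda_{\phi\phi'}|\phi|^2|\phi'|^2+\tfrac12\left(\mu\,h^+h^+k^{--}+{\rm h.c.}\right).
\end{align}
Here $i,j,a,b=2,3$, $A,B=1,2,3$, $\epsilon=i\tau_2$, and $\phi$ runs over the four scalars. The matrices $f_{L,R}$ are antisymmetric, and $g,g'$ are symmetric. We write $f_R=f\epsilon$ and take $\mu$ and $M_{E_a}$ real and positive. Below, $m_h$ and $m_k$ denote the physical masses of $h^+$ and $k^{++}$. For positive quartic couplings and $\mu^2\le4\lambda_{hk}m_h^2$, the origin is the lowest point in the $(h,k)$ directions.

The $Z_2$ does not restrict $f_R$, because any antisymmetric $3\times3$ matrix has a null vector and can be rotated to the form $0\oplus f\epsilon$. It only aligns the remaining couplings with that null vector.

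\subsection{Charged lepton sector}

The odd fields $(E_1,\bar\ell_1)$ form a Dirac fermion of mass $|y_1|u_R$. For the even fields we define $m_L=y_Lu_L$ and $m_R=y_Ru_R$, and work in the seesaw limit $m_{L,R}\ll M_E$. The light mass terms are then
\begin{equation}
(m_L)_{\alpha1}\,\ell_\alpha\bar E_1-\sum_a\frac{(m_L)_{\alpha a}(m_R)_{ia}}{M_{E_a}}\,\ell_\alpha\bar\ell_i .
\label{eq:charged}
\end{equation}
One lepton has an ordinary Yukawa mass and two have seesaw masses. We identify the former with the electron.

\subsection{Neutrino sector}

We assign lepton number $+1$ to $L$ and $E$, $-1$ to $R$ and $\bar E$, and $-2$ to $h^+$ and $k^{++}$. It is then violated only by $\mu$. Gauge invariance forbids tree-level masses and mass counterterms for all neutral leptons.

To find the leading diagrams, we work in the broken phase with all mass insertions included in the propagators. A two-point diagram with $n$ loops and vertices of valence $n_v$ satisfies
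\begin{equation}
2n=\sum_v(n_v-2).
\label{eq:euler}
\end{equation}
Since $W_L$ and $W_R$ do not mix at tree level, the only one-loop Dirac mass comes from $h^+$ exchange between $f_L$ and $f_R$. A Majorana mass needs one $\mu$ vertex, two $f_{L,R}$ vertices to absorb its $h$ lines, and one $g$ or $g'$ vertex to absorb its $k$ line. These four vertices saturate Eq.~(\ref{eq:euler}) at two loops.

In both cases an external $N$ can attach only to $f_R$. Hence, even without the $Z_2$, the Dirac and Majorana matrices have the forms
\begin{equation}
m_D=(\cdots)f_R^T,\qquad M_N=f_R(\cdots)f_R^T
\end{equation}
at these orders. The null vector of $f_R$, namely $N_1$, is annihilated by \emph{both}. It drops out of the mass matrix, and only the $2\times2$ block of $M_N$ has to be inverted. This removes the difficulty raised in Ref.~\cite{NOO}. The $Z_2$ keeps $N_1$ unmixed at higher orders.

We set $g'=0$ in the explicit formulae. This choice is radiatively stable, since it restores a $U(1)$ acting on $\bar E$, $H_L$ and the singlet quarks that is broken only by the vector-like masses. The $3\times2$ and $2\times2$ blocks, derived in Appendix B, are
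\begin{align}
m_D&=\frac{1}{16\pi^2}f_L\,\Xi\,m_R^\dagger f_R^T,&
\Xi_{\alpha a}&=\frac{(m_L^*)_{\alpha a}F(x_a)}{M_{E_a}},\label{eq:mD}\\
M_N&=\frac{\mu}{(16\pi^2)^2m_h^2}f_Rm_R^*\,\Gamma\,m_R^\dagger f_R^T,&
\Gamma_{ab}&=g_{ab}I_{ab},\label{eq:MN}
\end{align}
where
\begin{equation}
x_a=\frac{M_{E_a}^2}{m_h^2},\qquad F(x)=\frac{x\ln(1/x)}{1-x}.
\end{equation}
The positive loop factor $I_{ab}$ is given in Eq.~(\ref{eq:I}). Overall signs have been absorbed in the phases of $f$ and $g$. We denote the singular values of $M_N$ by $m_{N_2}\le m_{N_3}$.

The seesaw formula now gives
\begin{equation}
m_\nu=-m_DM_N^{-1}m_D^T=-\frac{m_h^2}{\mu}\,f_L\,\Xi\,\Gamma^{-1}\Xi^Tf_L^T .
\label{eq:mnu}
\end{equation}
All factors of $16\pi^2$ cancel, and so do $f_R$, $y_R$ and $u_R$. One active neutrino is massless at this order.\footnote{The direct two-loop mass of the active neutrinos has the same null vector. Its relative size is below $10^{-4}$ in our benchmark, as shown in Appendix B. The Dirac mass from loop-induced $W_L$--$W_R$ mixing~\cite{BH} is suppressed by $m_tm_b/m_{W_R}^2$ and is also negligible.}

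Equation~(\ref{eq:mnu}) can be inverted explicitly. Let
\begin{equation}
m_\nu=U^*\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger
\end{equation}
be any rank-two mass matrix, with $U$ the lepton mixing matrix. Let $\mathbf n$ be the column of $U$ belonging to the massless state, and let $\hat m$ be the $(\mu,\tau)$ block of $m_\nu$. The data give $n_e\neq0$ for both orderings. For arbitrary $f_0,y_2,y_3>0$, we choose
\begin{align}
&y_R={\rm diag}(y_2,y_3),\qquad
y_L=\frac1{u_L}\,{\rm diag}\!\left(m_e,\ \frac{m_\mu M_{E_2}}{y_2u_R},\ \frac{m_\tau M_{E_3}}{y_3u_R}\right),\nn\\
&(f_L)_{\alpha\beta}=f_0\,\epsilon_{\alpha\beta\gamma}n_\gamma,\qquad
g_{ab}=-\frac{m_h^2}{\mu}\,\frac{f_0^2n_e^2}{\det\hat m}\,\frac{\xi_a\hat m_{ab}\xi_b}{I_{ab}},
\label{eq:fit}
\end{align}
where $\xi_a=m_{\ell_a}F(x_a)/(y_au_R)$ and $(\ell_2,\ell_3)=(\mu,\tau)$. In Appendix A we prove that these couplings reproduce $m_e$, $m_\mu$, $m_\tau$ and $m_\nu$, for any values of the CP phases.

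\subsection{Mass of the lightest right-handed neutrino}

The field $X\equiv N_1$ is not protected by an exact continuous symmetry, so it must become massive at some order. Consider any diagram for $N_1N_1$, in an $R_\xi$ gauge and to all orders in the VEVs. It contains at least the following cubic vertices. Each number counts vertices minus their conjugates, so extra conjugate pairs cannot reduce it.
\begin{enumerate}
\item[(a)] Two charged-current vertices of the odd leptons, with $W_R$ or $G$. No other vertex changes the number of $N_1$.
\item[(b)] Two such vertices of even fermions. Propagators and bosonic vertices conserve the number carried by $W_R$, $G$ and their ghosts, so the two units emitted in (a) must end on even fermions.
\item[(c)] One vertex $g_1^*E_1^\dagger E_1^\dagger k^{--}$. Only this interaction breaks the $U(1)$ under which $R_1$ and $E_1$ have opposite charges.
\item[(d)] One vertex $\mu h^+h^+k^{--}$, which is the only source of lepton number violation.
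\item[(e)] Two vertices $f_R$ or $f_L^*$, which absorb the two $h$ lines of (d).
\item[(f)] Two vertices $g$ or $g'^*$. Both (c) and (d) contain $k^{--}$, so they cannot absorb each other's $k$ line.
\end{enumerate}
These ten vertices are distinct, and Eq.~(\ref{eq:euler}) gives $n\geq5$. Therefore \emph{$X$ is massless through four loops}, for all values of the parameters in Eq.~(\ref{eq:LY}).

The five-loop term does not vanish. We calculate it for
\begin{equation}
m_h\gg M_{E_2}=M_{E_3}\equiv M_E\gtrsim m_k,\qquad M_E\gg u_R .
\end{equation}
After $h^+$ is integrated out, gauge invariance allows only two lepton number violating operators of dimension at most five. They are $(L\epsilon H_L)^2$ and
\begin{equation}
\tfrac12C_{ij}(R_i\epsilon H_R)(R_j\epsilon H_R),\qquad C=M_N/u_R^2 .
\label{eq:C}
\end{equation}
The only possible logarithm of $m_h/M_E$ at five loops therefore comes from the three-loop mixing of $C_{ij}$ into $(R_1\epsilon H_R)^2$. In Appendix B we reduce this mixing to one positive integral without subdivergences, and find
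\begin{equation}
M_X=\frac{6\zeta(3)-1}{(16\pi^2)^3}\left|y_1^2g_1\,{\rm Tr}\!\left(g\,y_R^\dagger M_Ny_R^*\right)\right|\left[\ln\frac{m_h^2}{M_E^2}+\mathcal O(1)\right].
\label{eq:MXtrace}
\end{equation}

For equal $M_{E_a}$, the factor $I_{ab}$ is flavor independent. Equation~(\ref{eq:MN}) then reads $M_N=c\,\epsilon S\epsilon^T$, with a scalar $c$ and $S=y_R^*gy_R^\dagger$. For a symmetric $2\times2$ matrix, $\epsilon S\epsilon^T$ is the adjugate of $S$. The trace in Eq.~(\ref{eq:MXtrace}) is thus $2c\det S$, while $m_{N_2}m_{N_3}=|c^2\det S|$. Eliminating $c$ gives our main result,
\begin{equation}
\boxed{\ M_X=\frac{2\,[6\zeta(3)-1]}{(16\pi^2)^3}\,\left|y_1^2g_1\det y_R\right|\sqrt{|\det g|\,m_{N_2}m_{N_3}}\,\left[\ln\frac{m_h^2}{M_E^2}+\mathcal O(1)\right].\ }
\label{eq:main}
\end{equation}
The prefactor is $3.16\times10^{-6}$. With couplings of order one, seesaw masses of a few GeV therefore give a DM mass of tens of keV. The coefficient of the logarithm is exact at this loop order. We have not calculated the $\mathcal O(1)$ constant, which requires the full five-loop matching.

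\subsection{Neutrinoless double beta decay}

The $Z_2$ forbids a charged-current coupling of $X$ to the electron. Exchange of $W_R$ is negligible for the large $u_R$ considered below, and $N_{2,3}$ exchange is suppressed by $(100\ {\rm MeV}/m_{N_2})^2$. Hence $m_{\beta\beta}\simeq|(m_\nu)_{ee}|$. For the normal ordering,
\begin{equation}
m_{\beta\beta}\simeq\left|m_2U_{e2}^2+m_3U_{e3}^2\right|=(1.5\text{--}3.7)\ {\rm meV},
\end{equation}
where we use the inputs of Sec.~III\,D and vary the phases.

\section{Phenomenology of the model}

\subsection{Muon anomalous magnetic moment and lepton flavor violations}

The charged lepton mass matrix is diagonal for the solution (\ref{eq:fit}). Flavor violation is mediated by $h^+$, $k^{++}$, $W_R$ and the heavy neutrinos. Amplitudes from the heavy bosons, of mass $\Lambda$, are suppressed relative to weak amplitudes by $u_L^2/\Lambda^2$. Those from $N_{2,3}$ are suppressed by two powers of the mixing $\Theta=m_DM_N^{-1}$.

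In the benchmark below, these factors are smaller than $10^{-14}$ and $10^{-11}$, respectively. All lepton flavor violating rates are then far below their limits. The shift of the muon $g-2$ is negligible as well, in agreement with the present value $\Delta a_\mu=38(63)\times10^{-11}$~\cite{WP}.

\subsection{Dark Matter}

As the lightest odd particle, $X$ is stable to all orders of perturbation theory.\footnote{The $Z_2$ is violated by $SU(2)_R$ instantons, whose amplitude is suppressed by $e^{-8\pi^2/g_R^2}$.} It produces no X-ray line, and no mixing angle has to be adjusted. The 3.5 keV line that motivated Ref.~\cite{NOO} has not been confirmed by reanalysis~\cite{line}.

We obtain the abundance from freeze-in through $Z_R$ exchange, a mechanism discussed for left-right models in Ref.~\cite{DDHH}. For a reheating temperature $T_{RH}\ll u_R$, the relevant interaction is
\begin{equation}
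\mathcal L_{\rm eff}=\frac1{u_R^2}\,(N_1^\dagger\bar\sigma^\mu N_1)\sum_\psi q_\psi J^\psi_\mu,\qquad q_\psi=T_{3R}-s_R^2Y,
\end{equation}
where $s_R=g_Y/g_R$ and $J^\psi_\mu$ is the number current of the standard model field $\psi$. The annihilation cross section of two $X$ with opposite helicities, summed over final states, is
\begin{equation}
\sigma=\frac{Q\,s}{12\pi u_R^4},\qquad
Q=\sum_{\rm Weyl}q_\psi^2+\frac12\sum_{\rm scalars}q_\psi^2=5-11s_R^2+\frac{41}4s_R^4 .
\end{equation}
In the last step we take all light right-handed fermions except the electron to lie in $SU(2)_R$ doublets. For $s_R^2=0.3$ we have $Q=2.6$.

With Maxwell--Boltzmann statistics, the equilibrium density per helicity is $T^3/\pi^2$, and $\langle\sigma v\rangle=2QT^2/(\pi u_R^4)$. By detailed balance, pairs are produced at the rate $\gamma=2QT^8/(\pi^5u_R^4)$ per unit volume. We integrate $dY_X/dT=-2\gamma/(s_{\rm th}HT)$ from $Y_X(T_{RH})=0$, where $s_{\rm th}$ is the entropy density and reheating is taken to be instantaneous. This gives
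\begin{equation}
Y_X=\frac{30\sqrt{90}\,Q}{\pi^8g_*^{3/2}}\,\frac{M_PT_{RH}^3}{u_R^4},
\end{equation}
with $M_P=2.435\times10^{18}$ GeV and $g_*=106.75$. Using $\Omega_Xh^2=2.74\times10^8\,Y_XM_X/{\rm GeV}$, we find
\begin{equation}
\Omega_Xh^2\simeq0.12\left(\frac{M_X}{100\ {\rm keV}}\right)\left(\frac{Q}{2.6}\right)\left(\frac{10^{10}\ {\rm GeV}}{u_R}\right)^4\left(\frac{T_{RH}}{6.3\times10^6\ {\rm GeV}}\right)^3 .
\label{eq:relic}
\end{equation}
The required yield is far below the equilibrium value $4\times10^{-3}$, so inverse processes are negligible. The $Z_2$ also forbids decays of $N_{2,3}$ into a single $X$. These decays are the source of the hot component that constrains the dilution scenario~\cite{NZ}.

The production rate of a mode with momentum $p$ is proportional to $p\,e^{-p/T}$, so that $\langle p\rangle=4T$ at production. The Lyman-$\alpha$ limit on a thermal relic is 5.7 keV~\cite{Irsic}. Such a relic has $\langle p\rangle=3.15\times0.126\,T_\nu$, where $T_\nu$ is the neutrino temperature. Equating mean velocities gives the approximate bound
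\begin{equation}
M_X\gtrsim5.7\ {\rm keV}\times\frac{4\,(10.75/106.75)^{1/3}}{3.15\times0.126}\simeq27\ {\rm keV}.
\label{eq:lya}
\end{equation}

\subsection{Collider Physics}

Equations~(\ref{eq:main}) and~(\ref{eq:lya}) require $\sqrt{m_{N_2}m_{N_3}}$ of at least about a GeV for couplings up to order one. Since $M_N$ arises at two loops, $Z_R$ and $W_R$ are then beyond the reach of the LHC. The accessible new states are $N_{2,3}$. Defining
\begin{equation}
d_a=\frac{|f|f_0|n_e|}{16\pi^2}\,m_{\ell_a}F(x_a),
\label{eq:d}
\end{equation}
we show in Appendix A that
\begin{equation}
m_{N_2}m_{N_3}=\frac{d_2^2d_3^2}{|\det\hat m|},\qquad
|\Theta_{\alpha2}|=\frac{|(m_\nu)_{\alpha\mu}|}{d_3},\qquad
|\Theta_{\alpha3}|=\frac{|(m_\nu)_{\alpha\tau}|}{d_2}.
\label{eq:heavy}
\end{equation}
The second index of $\Theta$ refers to the basis of Eq.~(\ref{eq:fit}). For $d_2\ll d_3$, the lighter state has $m_{N_2}\simeq d_2^2/|\hat m_{\tau\tau}|$ and mixes through the column $\Theta_{\alpha3}$. Its flavor composition is thus fixed by the light neutrino mass matrix.

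\subsection{Numerical analysis}

No scan is needed, since all numbers follow by substitution in the formulae above. We take the normal ordering with~\cite{nufit}
\begin{align}
&s_{12}^2=0.308,\qquad s_{23}^2=0.470,\qquad s_{13}^2=0.02215,\nn\\
&\Delta m^2_{21}=7.49\times10^{-5}\ {\rm eV}^2,\qquad\Delta m^2_{31}=2.513\times10^{-3}\ {\rm eV}^2,
\end{align}
and leave the CP phases arbitrary. Then $|n_e|=0.823$, and $|\hat m_{\tau\tau}|$ lies between $0.0225$ and $0.0294$ eV. By Eq.~(\ref{eq:sv}), the singular values of $\hat m$ are $0.0490$ eV and $0.00599$ eV, with a phase dependence of about $0.1\%$.

As a benchmark we choose
\begin{align}
&f=f_0=y_1=y_3=g_1=1,\qquad y_2=m_\mu/m_\tau,\nn\\
&m_h=\mu=1.6\times10^{12}\ {\rm GeV},\qquad M_E=0.07\,m_h,\qquad u_R=m_k=0.1\,M_E .
\end{align}
Then $\xi_2=\xi_3$, so that $g\propto\hat m$. The derived quantities are listed in Table~\ref{tab:3}, where the running of the couplings is neglected.

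\begin{table}[t]
\begin{tabular}{c|c}\hline
Quantity & Value\\ \hline
$F$,\quad $I$,\quad $\ln(m_h^2/M_E^2)$ & $0.0262$,\quad $3.10$,\quad $5.32$\\
$y_L$ & ${\rm diag}(2.9\times10^{-6},\,0.102,\,0.102)$\\
$\xi_2=\xi_3$ & $4.15\times10^{-12}$\\
singular values of $g$ & $1.01$,\quad $0.123$\\
$d_2$,\quad $d_3$ & $1.44\times10^{-5}$ GeV,\quad $2.42\times10^{-4}$ GeV\\
$\sqrt{m_{N_2}m_{N_3}}$ & $204$ GeV\\
$m_{N_2}$,\quad $m_{N_3}$ (depending on the phases) & $(7\text{--}9)$ GeV,\quad $(4.5\text{--}5.9)$ TeV\\
$\sum_\alpha|\Theta_{\alpha3}|^2$ & $6\times10^{-12}$\\
$M_X$ (leading logarithm) & $72$ keV\\
$T_{RH}$ for $\Omega_Xh^2=0.12$ & $8\times10^6$ GeV\\ \hline
\end{tabular}
\caption{Derived quantities at the benchmark point.}
\label{tab:3}
\end{table}

The two couplings of the DM multiplet equal one, and the only very small Yukawa coupling is that of the electron. The partial width $\Gamma(N_2\to3\nu)=G_F^2m_{N_2}^5\sum_\alpha|\Theta_{\alpha3}|^2/(96\pi^3)$ already gives a lifetime below $10^{-3}$ s. The heavy neutrinos therefore decay before nucleosynthesis. We neglect the entropy that they release, which would only raise the required $T_{RH}$. Their mixing is below present experimental sensitivity.

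The logarithm is only moderately large, so the uncalculated constant in Eq.~(\ref{eq:main}) may change $M_X$ appreciably. The bound (\ref{eq:lya}) is met as long as the bracket in Eq.~(\ref{eq:main}) exceeds about 2, compared with the leading value 5.3. The oscillation fit does not depend on this constant.

\section{Conclusions}

We have shown that the radiative seesaw of the alternative left-right model works without a triplet. The singular two-loop Majorana matrix shares its null vector with the one-loop Dirac matrix, and Eq.~(\ref{eq:fit}) fits the lepton masses and mixings for both orderings and all CP phases.

The decoupled neutrino is a stable DM candidate once a $Z_2$ is imposed. It is massless through four loops, and the leading logarithm of its five-loop mass is given by Eq.~(\ref{eq:main}). Its small mass, an input in Ref.~\cite{NOO}, is thereby traced to three additional loops. Freeze-in gives the observed abundance for a suitable reheating temperature.

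The model does not explain the hierarchy of the scalar masses, and it gives up the $Z_R$ signal of Ref.~\cite{NOO}. It would be excluded by a measurable mass of the lightest active neutrino, or by an X-ray line from the decay of the dominant DM component. The constant accompanying the five-loop logarithm remains to be calculated.

\appendix

\section{Yukawa couplings}

Here we verify Eq.~(\ref{eq:fit}). Fixing an antisymmetric coupling by the massless eigenvector is standard in the Zee--Babu model~\cite{BMac}.

With the stated $y_L$ and $y_R$, Eq.~(\ref{eq:charged}) is diagonal and gives $m_e,m_\mu,m_\tau$, up to removable signs. Moreover $\Xi=P\xi$, where $\xi={\rm diag}(\xi_2,\xi_3)$ and the $3\times2$ matrix $P$ embeds the $(\mu,\tau)$ plane.

Let $m_+$ and $m_-$ be the two nonzero neutrino masses. Unitarity of $U$ implies that the $2\times2$ minor complementary to the entry $n_e$ has modulus $|n_e|$. Hence
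\begin{equation}
|\det\hat m|=m_+m_-|n_e|^2\neq0 ,
\label{eq:det}
\end{equation}
and $g$ in Eq.~(\ref{eq:fit}) is well defined. Inverting $\Gamma$ gives
\begin{equation}
-\frac{m_h^2}{\mu}\,\xi\,\Gamma^{-1}\xi=\frac{\det\hat m}{f_0^2n_e^2}\,\hat m^{-1}=\frac{\epsilon^T\hat m\,\epsilon}{f_0^2n_e^2}.
\end{equation}
Since $P^Tf_LP=f_0n_e\epsilon$, the $(\mu,\tau)$ block of Eq.~(\ref{eq:mnu}) equals $\hat m$.

Both the right-hand side of Eq.~(\ref{eq:mnu}) and the target matrix are symmetric and annihilate $\mathbf n$. For $n_e\ne0$, such a matrix $m$ is determined by its $(\mu,\tau)$ block, because
\begin{equation}
m_{e\beta}=-\frac{n_\mu m_{\mu\beta}+n_\tau m_{\tau\beta}}{n_e}
\end{equation}
fixes first $m_{e\mu}$ and $m_{e\tau}$, and then $m_{ee}$. The two matrices are therefore equal, which completes the proof.

Substituting the solution into Eqs.~(\ref{eq:mD}) and~(\ref{eq:MN}), we find, up to overall phases,
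\begin{equation}
P^Tm_D={\rm diag}(d_3,d_2),\qquad
M_N=\frac{\epsilon\,d\,\hat m\,d\,\epsilon^T}{\det\hat m},\qquad d={\rm diag}(d_2,d_3).
\label{eq:MNsol}
\end{equation}
Together with $m_\nu P=-\Theta\,(P^Tm_D)^T$, this gives Eq.~(\ref{eq:heavy}). The same fit applies to the triplet model of Ref.~\cite{NOO}, where Eq.~(\ref{eq:MNsol}) determines the triplet Yukawa coupling instead of $g$.

For the normal ordering, the singular values $\sigma_\pm$ of $\hat m$ follow from $\sigma_+\sigma_-=|\det\hat m|$ and
\begin{equation}
\sigma_+^2+\sigma_-^2=m_2^2(1-|U_{e2}|^2)^2+m_3^2(1-|U_{e3}|^2)^2+2m_2m_3\,{\rm Re}\,(U_{e2}^*U_{e3})^2 .
\label{eq:sv}
\end{equation}

\section{Loop factors}

We use Euclidean momenta and $\int_p\equiv\int d^4p/(2\pi)^4$. Inside spinor products, $p$ and $\bar p$ stand for $p_\mu\sigma_\mu$ and $p_\mu\bar\sigma_\mu$, so that $p\bar p=p^2$ and ${\rm tr}\,p\bar q=2p\cdot q$. Overall phases are dropped.

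\subsection{One and two loops}

To leading order in $m_{L,R}/M_E$, the mixed propagators are
\begin{equation}
\langle\ell\,\bar\ell\rangle=m_L^*\frac{M_E}{p^2(p^2+M_E^2)}m_R^\dagger,\quad
\langle\bar\ell\,E\rangle=m_R^*\frac1{p^2+M_E^2},\quad
\langle\ell\,E^\dagger\rangle=m_L^*\frac{M_E\,p}{p^2(p^2+M_E^2)}.
\end{equation}
Closing the first with an $h$ line gives Eq.~(\ref{eq:mD}), since
\begin{equation}
\int_p\frac{M_E^2}{p^2(p^2+M_E^2)(p^2+m_h^2)}=\frac{F(x)}{16\pi^2}.
\end{equation}

The Zee--Babu diagram with two copies of the second propagator gives Eq.~(\ref{eq:MN}). Its symmetry factor is one in the normalization of Eq.~(\ref{eq:LY}), and
\begin{equation}
I_{ab}=\int_{p,q}\frac{(16\pi^2)^2\,m_h^2}{(p^2+M_{E_a}^2)(p^2+m_h^2)(q^2+M_{E_b}^2)(q^2+m_h^2)[(p-q)^2+m_k^2]} .
\label{eq:I}
\end{equation}
For equal $M_{E_a}$ and $m_k\to0$, the angular average of $1/(p-q)^2$ is $1/\max(p^2,q^2)$. Therefore
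\begin{equation}
I=2\int_0^\infty\!\frac{ds}{(s+x)(s+1)}\int_0^s\!\frac{t\,dt}{(t+x)(t+1)}
=\frac{2(1-x)\,{\rm Li}_2(1-x)-x\ln^2x}{(1-x)^2},
\end{equation}
which tends to the familiar $\pi^2/3$ as $x\to0$.

The direct mass of the active neutrinos contains two copies of the third propagator. The angular average of $p\cdot q/[(p-q)^2+m_k^2]$ lies between $0$ and $1/2$. For equal $M_{E_a}$ this contribution is thus
\begin{equation}
\frac{\kappa\,\mu}{(16\pi^2)^2}\,f_L\,\Xi\,g^*\,\Xi^Tf_L^T,\qquad0<\kappa\le\tfrac12 .
\end{equation}
Its size relative to Eq.~(\ref{eq:mnu}) is at most $\mu^2\|g\|^2I/[2(16\pi^2)^2m_h^2]$, which is $6\times10^{-5}$ at the benchmark.

\subsection{Three-loop mixing}

At momenta between $M_E$ and $m_h$, all remaining fields can be treated as massless. To generate $(R_1\epsilon H_R)^2$, conservation of the numbers of $R_1$, $E_1$, $k$, $E_a$ and $R_i$ requires, in turn, two vertices $y_1$, one $g_1^*$, one $g$, two $y_R^*$ and one $C$. These already make three loops in a four-point function. No gauge or quartic vertex can be added, and $(L\epsilon H_L)^2$ does not contribute at this order.

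We set the two external Higgs fields to $u_R$. The relevant interactions are then
\begin{align}
&y_1G^\dagger N_1E_1,\qquad\tfrac12g_1^*E_1^\dagger E_1^\dagger k^{--},\qquad\tfrac12g_{ab}E_aE_bk^{++},\nn\\
&(y_R^*)_{ia}\,(GN_i^\dagger+u_R\bar\ell_i^\dagger)E_a^\dagger,\qquad\tfrac12C_{ij}\chi_i\chi_j,\qquad\chi_i=u_RN_i-G\bar\ell_i .
\end{align}
The open fermion line emits two $G$, with momenta $p_1$ and $p_2$, and one $k$. All three end on a closed fermion loop through the vertices $g$ and $C$. This loop induces the $kW_RW_R$ coupling, whose $SU(2)_L$ analog is known from three-loop neutrino mass models~\cite{cocktail}.

Each half of the closed loop is a propagator $\langle E\chi\rangle$ that absorbs exactly one $G$. The absorption takes place either at the Yukawa vertex or at $C$, with opposite signs. Let $q_1=r-p_1$ and $q_2=r+p_2$ be the momenta of the two $E$ lines. Apart from a factor $u_Ry_R^*$ each, the two halves are
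\begin{equation}
\Sigma_1=\frac{q_1}{q_1^2}\left(\frac{\bar r}{r^2}-\frac{\bar q_1}{q_1^2}\right)=-\frac{p_1\bar r}{q_1^2r^2},\qquad
\Sigma_2=\left(\frac{r}{r^2}-\frac{q_2}{q_2^2}\right)\frac{\bar q_2}{q_2^2}=\frac{r\,\bar p_2}{r^2q_2^2}.
\label{eq:Sigma}
\end{equation}
The sum of the four diagrams therefore contains
\begin{equation}
{\rm tr}\,\Sigma_1\Sigma_2=-\frac{2\,p_1\cdot p_2}{q_1^2\,q_2^2\,r^2}.
\end{equation}

The open line gives $p_1\bar p_2/(p_1^2p_2^2)$, of which only the part $p_1\cdot p_2/(p_1^2p_2^2)$ survives the integration. The scalar lines give $1/[p_1^2p_2^2(p_1+p_2)^2]$. The closed loop has a combinatorial factor $\frac12\cdot\frac12\cdot2$, and the open line has $\frac1{2!}\cdot\frac12\cdot2$. There are two equal contractions of the $G$ lines. The product is $\frac12$, which matches the normalization $\frac12M_XN_1N_1$. Hence
\begin{align}
M_X&=2\,\mathcal T\left|y_1^2g_1\,{\rm Tr}\!\left(g\,y_R^\dagger M_Ny_R^*\right)\right|,\label{eq:MXT}\\
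\mathcal T&=\int_{p_1,p_2,r}\frac{\cos^2\theta}{p_1^2\,p_2^2\,r^2\,(p_1+p_2)^2\,(r-p_1)^2\,(r+p_2)^2},
\end{align}
where $\theta$ is the angle between $p_1$ and $p_2$.

The integrand is nonnegative and bounded by that of the tetrahedron vacuum graph. It therefore has only an overall logarithmic divergence. This is cut off above by $m_h$, where $C$ ceases to be local. It is cut off below by $M_E$, which replaces $q_{1,2}^2$ by $q_{1,2}^2+M_E^2$ in the denominator.

We evaluate $\mathcal T$ by the Gegenbauer method~\cite{CKT}. Send $p_2\to-p_2$ and set $t_p=\ln|p|$. With a normalized angular measure $d\Omega$ and Chebyshev polynomials $U_n$ of the second kind,
\begin{equation}
\int_p=\frac1{8\pi^2}\int|p|^4\,dt_p\,d\Omega,\qquad
\frac1{(p-q)^2}=\frac1{|p||q|}\sum_{A\ge1}U_{A-1}(\hat p\cdot\hat q)\,e^{-A|t_p-t_q|}.
\end{equation}
All powers of $|p_1|$, $|p_2|$ and $|r|$ cancel. Let $A$ label the expansion of $1/(p_1-p_2)^2$.

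The angular integral over $r$ forces the other two propagators to have the same label $B$, and gives $U_{B-1}(\cos\theta)/B$. The integral over $t_r$ gives $(1/B+|z|)e^{-B|z|}$, with $z=t_{p_1}-t_{p_2}$. Integrating over $z$ leaves the weight
\begin{equation}
w_{AB}=\frac2B\left[\frac1{B(A+B)}+\frac1{(A+B)^2}\right].
\end{equation}
For the last angular integral we use $2\cos\theta\,U_n=U_{n+1}+U_{n-1}$, with $U_{-1}=0$, and orthonormality:
\begin{equation}
c_{AB}\equiv\int d\Omega\,\cos^2\theta\,U_{A-1}U_{B-1}=\frac14\left[(2-\delta_{A1})\delta_{AB}+\delta_{A,B+2}+\delta_{A+2,B}\right].
\end{equation}
The integral over the overall scale gives the logarithm, so that
\begin{equation}
\mathcal T=\frac1{(8\pi^2)^3}\left[\ln\frac{m_h}{M_E}+\mathcal O(1)\right]\sum_{A,B}c_{AB}w_{AB}.
\end{equation}

Since $w_{AA}=3/(2A^3)$, the diagonal terms sum to $\frac34\zeta(3)-\frac38$. The off-diagonal terms give
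\begin{align}
&\frac14\sum_{B\ge1}\left[\frac1{B^2(B+1)}+\frac1{2B(B+1)^2}+\frac1{(B+1)(B+2)^2}+\frac1{2(B+1)^2(B+2)}\right]\nn\\
&\quad=\frac14\left[\big(\zeta(2)-1\big)+\Big(1-\frac{\zeta(2)}2\Big)+\Big(\frac74-\zeta(2)\Big)+\Big(\frac{\zeta(2)}2-\frac34\Big)\right]=\frac14 .
\end{align}
The total is $[6\zeta(3)-1]/8$. Therefore
\begin{equation}
2\,\mathcal T=\frac{6\zeta(3)-1}{(16\pi^2)^3}\left[\ln\frac{m_h^2}{M_E^2}+\mathcal O(1)\right],
\end{equation}
and Eq.~(\ref{eq:MXT}) becomes Eq.~(\ref{eq:MXtrace}).

Two known results check the normalization. First, omitting $\cos^2\theta$ gives $c_{AB}=\delta_{AB}$ and the tetrahedron value $6\zeta(3)\ln(m_h^2/M_E^2)/(16\pi^2)^3$. Second, we may attach $\Sigma_1\Sigma_2$ directly to an open line with crossed $G$ lines, so that $r=q_1+q_2$. This is the two-$W$ exchange diagram~\cite{2W} in the gaugeless limit, and it gives
\begin{equation}
\int_{q_1,q_2}\frac{q_1\cdot q_2}{q_1^4\,q_2^4\,(q_1+q_2)^2}=-\frac{2}{(16\pi^2)^2}\ln\frac{m_h}{M_E}.
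\end{equation}
Its magnitude agrees with the rank-increasing term $2(YY^\dagger)C(YY^\dagger)^T/(16\pi^2)^2$ in the two-loop running of the Weinberg operator~\cite{DIS,ILZ}. In the present model, the $Z_2$ prevents that term from contributing to $M_X$.

\end{document}
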